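\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\dd}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\epsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}

\title{A go and a no-go for cosmic acceleration\\ in extra dimensional models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The theorems of Steinhardt and Wesley limit cosmic acceleration in compactifications that obey the null energy condition (NEC) and have a scalar-flat or conformally scalar-flat internal space. Koster and Postma observed that the proofs rest on an extra restriction on the metric. We show that with four extra dimensions the conclusion itself rests on it. With the restriction, a constant $w$ near $-1$ lasts less than three e-folds. Without it, every expansion history with $w\ge w_0>-1$ is realized exactly and forever, with the NEC obeyed everywhere, by a future complete compactification on an arbitrarily small scalar-flat sphere of fixed size. No other number of scalar-flat extra dimensions allows this at fixed warping: there we bound the number of nearly de Sitter e-folds without using the restriction. The bound also covers conformally Calabi-Yau spaces.
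\end{abstract}

\section{Introduction}

Inflation and dark energy both call for an equation of state $w$ close to $-1$, sustained over a long time. In four dimensions this is compatible with the null energy condition (NEC). With extra dimensions the NEC is more demanding, because it must also hold for light rays that move through the internal space.

Wesley \cite{wesley,oxidised} and Steinhardt and Wesley \cite{SW} turned this into no-go theorems. They take the $d$-dimensional internal metric to have zero Ricci scalar (RF), or to be conformal to such a metric through the warp factor (CRF). They find that the NEC lets $w$ stay near $-1$ for only a few e-folds, a result since used to confront extra dimensions with data \cite{SW2,MSW}. Koster and Postma \cite{KP} pointed out that the proofs assume a ``metric restriction'': the warped volume element is taken to be constant in time at each internal point, whereas the Einstein frame only fixes its integral. They showed that this is not a gauge choice, and that the averaged equations lose their sign without it. This leaves two questions. Is there a regular spacetime that obeys the NEC and accelerates for longer than the restriction would permit? And does any no-go theorem survive when the restriction is dropped? We answer both in the affirmative.

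First, we construct such spacetimes for RF with $d=4$. This case is an exception to the theorems as formulated in \cite{KP}, so we begin by proving that with the restriction the no-go theorem holds here too (Theorem 1). Our main result, Theorem 2, is that without the restriction every history with $w\ge w_0>-1$ occurs. This includes slow-roll inflation of any length and eternal acceleration. The NEC holds strictly, at every point and for every null vector. The internal geometry and the warp factor change only by a diffeomorphism, and the internal space can be arbitrarily small compared with the Hubble radius. The restriction is violated by an arbitrarily small fraction of the Hubble rate.

Second, we show that four is special. For RF with $d\neq4$ and for CRF with $d\ne2$, suppose the logarithm of the warp factor varies by at most $L$ across the internal space. Then expansion sufficiently close to de Sitter (dS) lasts at most a constant times $1+L$ e-folds (Theorem 4). Nothing is assumed about the time dependence of the warp factor or of the internal metric. Exact dS with future null completeness is excluded for every $d$ (Theorem 3), so $w=-1$ cannot be added to Theorem 2.

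The subject goes back to the theorems of Gibbons and of Maldacena and Nu\~nez \cite{gibbons,MN}, which assume the strong energy condition and a static internal space. Time dependence evades them \cite{TW,RT1}. The work closest to ours is that of Russo and Townsend \cite{RT2}. They drop the metric restriction and obtain dS from a wave travelling around a circle, but their example violates the NEC. They also argue that the dominant energy condition drives time-dependent dS compactifications towards a singularity, and Theorem 3 can be read as a precise version of that argument. Faruk \cite{faruk} uses travelling waves on a torus to obtain a bounce, with the NEC checked on average and along the large dimensions. Tonioni \cite{tonioni} excludes cosmic horizons without the restriction, under a strengthened strong energy condition. We know of no earlier regular RF or CRF example of lasting nearly dS expansion that obeys the full NEC, and of no earlier e-fold bound from the NEC for general warping that does without the restriction or a similar relation \cite{KP}.

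Section \ref{s:nec} writes out the full NEC and treats $d=4$ with the restriction. Section \ref{s:go} contains the construction, and section \ref{s:nogo} the no-go theorems without the restriction. In section \ref{s:assumptions} we discuss the assumptions and what remains open.

\section{Curvature and the null energy condition}
\label{s:nec}

The no-go theorems of \cite{SW} use two traces of the NEC. To construct an example we need all of it, including the off-diagonal Einstein equations.

\subsection{The metric}

Let $\M$ be a connected compact $d$-manifold without boundary. We consider smooth metrics
\begin{equation}
\dd s^2=\e^{2\Omega(t,y)}\left(-\dd t^2+a(t)^2\dd\vec x^{\,2}\right)+g_{mn}(t,y)\,\dd y^m\dd y^n .
\label{metric}
\end{equation}
We write $\nabla$, $\R_{mn}$ and $\R$ for the connection, Ricci tensor and Ricci scalar of $g$. As in \cite{SW,KP}, RF means $\R=0$, and CRF means that $\e^{2\Omega}g$ has zero Ricci scalar. Define
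\begin{equation}
K^m{}_n=\tfrac12g^{mp}\dot g_{pn},\qquad \xi=\tr K,\qquad \sigma^2=|K|^2-\xi^2/d\ge0,\qquad X=2\dot\Omega+\xi,
\end{equation}
together with $H=\dot a/a>0$, $N=\ln a$ and $\eps=-\dot H/H^2=\frac32(1+w)$.

Following \cite{wesley}, $\av{Q}_A$ is the average of $Q$ over $\M$ with weight $\e^{A\Omega}\sqrt g$. We omit the subscript when $A=2$. Differentiation gives
\begin{equation}
\partial_t\av{Q}_A=\av{\dot Q}_A+\av{Q\,(A\dot\Omega+\xi)}_A-\av{Q}_A\av{A\dot\Omega+\xi}_A .
\label{dQ}
\end{equation}
The scale factor $a$ is that of the Einstein frame if $\int\e^{2\Omega}\sqrt g\,\dd^dy$ is constant, that is, if $\av X=0$. All our theorems refer to this frame. The metric restriction is the stronger requirement
\begin{equation}
X=0\quad\text{at every point.}
\label{restrict}
\end{equation}

\subsection{The null energy condition}

Let $e_0$ and $e_1$ be unit vectors along $t$ and along a large spatial direction. The Gauss-Codazzi equations for the slices of constant $t$ give the non-zero components of the higher dimensional Ricci tensor:
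\begin{align}
\e^{2\Omega}R(e_0,e_0)&=P+\e^{2\Omega}\left(\nabla^2\Omega+4|\nabla\Omega|^2\right),\nonumber\\
\e^{2\Omega}R(e_1,e_1)&=\dot H+\ddot\Omega+(3H+X)(H+\dot\Omega)-\e^{2\Omega}\left(\nabla^2\Omega+4|\nabla\Omega|^2\right),\nonumber\\
\e^{2\Omega}R^m{}_n&=\dot K^m{}_n+(3H+X)K^m{}_n+\e^{2\Omega}\left(\R^m{}_n-4\nabla^m\nabla_n\Omega-4\nabla^m\Omega\nabla_n\Omega\right),\nonumber\\
\e^{\Omega}R(e_0,\partial_m)&=J_m\equiv\nabla_nK^n{}_m-\nabla_m\xi-3\nabla_m\dot\Omega+\xi\nabla_m\Omega+2K^n{}_m\nabla_n\Omega,
\label{ricci}
\end{align}
where $P=-3(\dot H+H^2)-3\ddot\Omega-3H\dot\Omega-\dot\xi+\xi\dot\Omega-|K|^2$. These identities do not use $\av X=0$.

By Einstein's equations the NEC is $R(k,k)\ge0$ for all null $k$. Up to scale and a rotation of $\vec x$, every null vector is $k=e_0+\sqrt{1-|n|^2}\,e_1+n$, with $n$ tangent to $\M$ and $|n|\le1$. Hence
\begin{equation}
\e^{2\Omega}R(k,k)=(1-|n|^2)E+n\cdot In+2\e^{\Omega}J_mn^m+\e^{2\Omega}S_{mn}n^mn^n,
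\label{nec}
\end{equation}
with
\begin{align}
E&=-2\dot H-\dot X+(H+2\dot\Omega)X-2\dot\Omega^2-|K|^2,\label{E}\\
I&=P\,\one+\dot K+(3H+X)K,\label{I}\\
S_{mn}&=\R_{mn}-4\nabla_m\nabla_n\Omega-4\nabla_m\Omega\nabla_n\Omega+\left(\nabla^2\Omega+4|\nabla\Omega|^2\right)g_{mn}.\label{S}
\end{align}
Taking $n=0$, the NEC gives $E\ge0$. Averaging over $\pm n$ in an orthonormal basis, it gives
\begin{equation}
-3(\dot H+H^2)-\dot Y+3H\Big(\frac{\xi}{d}-\dot\Omega\Big)+\frac{d+2}{d}\,\xi\dot\Omega-\sigma^2+\frac1d\,\e^{2\Omega}\tr S\ \ge\ 0,
\label{trace}
\end{equation}
where $Y=3\dot\Omega+(d-1)\xi/d$. These two expressions and $J_m$ agree with those for $\rho+p_3$, $\rho+p_d$ and $T_{0m}$ in \cite{KP}. For CRF one has $\R=2(d-1)\nabla^2\Omega+(d-1)(d-2)|\nabla\Omega|^2$, so
\begin{equation}
\tr S=c_1\nabla^2\Omega+c_2|\nabla\Omega|^2,\qquad
(c_1,c_2)=\begin{cases}\big(d-4,\ 4(d-1)\big)&\text{(RF)},\\ \big(3(d-2),\ (d-1)(d+2)\big)&\text{(CRF)}.\end{cases}
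\label{trS}
\end{equation}
If $c_1\ne0$, a partial integration shows that
\begin{equation}
\av{\e^{2\Omega}\tr S}_A=0\qquad\text{for}\quad A=c_2/c_1-2 .
\label{Astar}
\end{equation}

\subsection{No-go theorem with the metric restriction}

For RF with $d=4$ we have $\tr S=12|\nabla\Omega|^2$, and no choice of $A$ removes this term. It does vanish at critical points of $\Omega$, so we use a minimum principle in place of an average.

Impose \eqref{restrict}, so that $\xi=-2\dot\Omega$. Wherever $\nabla\Omega=0$, inequality \eqref{trace} gives
\begin{equation}
2\ddot\Omega+4\dot\Omega^2+6H\dot\Omega+4(1-\eps)H^2\le0 .
\end{equation}
Let $\eps$ be constant and put $U=a^{(3-\eps)/2}\e^{2\Omega}$. The inequality becomes
\begin{equation}
\partial_N^2U\le-\varpi^2U,\qquad \varpi^2=\tfrac14(7-10\eps-\eps^2).
\label{sturm}
\end{equation}
Suppose $\varpi^2>0$ and that the epoch covers $0\le N\le N_*$ with $N_*>\pi/\varpi$. The positive function $U/\sin(\pi N/N_*)$ diverges at both ends of the interval, so it has a minimum on $(0,N_*)\times\M$. There $\nabla\Omega=0$ and $\partial_N^2U\ge-(\pi/N_*)^2U$, contradicting \eqref{sturm}. We have proved:

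\begin{itemize}
\item Theorem 1: \emph{Given (1) NEC, (2) RF with $d=4$, and (3) the metric restriction, an epoch of constant $\eps$ with $0\le\eps<4\sqrt2-5$ lasts at most $2\pi/\sqrt{7-10\eps-\eps^2}$ e-folds.}
\end{itemize}
The threshold corresponds to $w\approx-0.56$. For $-1\le w\le-0.9$ the bound is below $2.7$ e-folds.

\section{Lasting acceleration without the metric restriction}
\label{s:go}

We stay with RF and $d=4$. For a small internal space the $S$-term dominates \eqref{nec}. We first find an internal geometry for which $S$ is positive definite except at two points. Accelerated expansion then threatens the NEC only near those points. We repair it there by dragging the geometry along a slow flow. The travelling waves of \cite{RT2,faruk} are also flows, but ours is designed so that every component of \eqref{nec} can be controlled.

\subsection{The internal space}

Spheres of dimension three and higher are known to carry scalar-flat metrics \cite{KW}. We need one that is flat near two poles. Let $\sigma_1,\sigma_2,\sigma_3$ be left-invariant one-forms that are orthonormal on the unit three-sphere, and set
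\begin{equation}
\gamma=\dd r^2+f(r)^2\left[\e^{-2q(r)}(\sigma_1^2+\sigma_2^2)+\e^{4q(r)}\sigma_3^2\right].
\end{equation}
The squashed sphere in brackets has Ricci scalar $R_q=8\e^{2q}-2\e^{8q}$. This is positive for $q<q_*=\frac13\ln2$ and negative for $q>q_*$. The Ricci scalar of $\gamma$ is $R_q/f^2-6f''/f-6f'^2/f^2-6q'^2$. In terms of $F=f^2$ it vanishes if
\begin{equation}
F''+2q'^2F=\tfrac13R_q .
\label{ode}
\end{equation}

Take $q=0$ and $F=r^2$ for $r\le1$, which is a flat ball. Let $q$ increase smoothly to $q_*$ on $[1,2]$, with $q'\le1/(\sqrt8\,r)$, and stay constant afterwards. This is possible because $\sqrt8<3$. As long as $F>0$,
\begin{equation}
\Big(\sqrt r\,F'-\frac{F}{2\sqrt r}\Big)'=\sqrt r\,\Big(F''+\frac{F}{4r^2}\Big)\ge0 .
\end{equation}
The bracket on the left is positive at $r=1$, so $F>0$ and $F'>0$ on all of $[1,2]$. By continuity this remains true if $q$ is multiplied by a constant slightly larger than one, which we now do. For $r\ge2$, \eqref{ode} then says that $F''$ is a negative constant. So $F$ is a parabola there, with a maximum at some $r_m>2$. Reflection in $r=r_m$ gives a smooth scalar-flat metric on $S^4$. It is flat within unit distance of the poles $r=0$ and $r=2r_m$.

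For the warp factor take
\begin{equation}
\alpha=-\tfrac12\mu u^2,\qquad u(r)=1+\int_0^rf\,\dd r,
\end{equation}
with a constant $\mu\ge1$. Near either pole $u$ is a constant plus or minus half the squared distance, so $\alpha$ is smooth. It satisfies $\alpha'=-\mu uf$ and $\alpha''-\alpha'f'/f=-\mu f^2$. In the orthonormal frame along $\dd r$ and $\sigma_i$, its Hessian is diagonal, with entries $\alpha''$ and $\alpha'(f'/f+q_i')$, where $(q_1,q_2,q_3)=(-q,-q,2q)$. The tensor \eqref{S} of the pair $(\gamma,\alpha)$ is therefore
\begin{equation}
S_0={\rm Ric}[\gamma]+{\rm diag}\left(3\mu f^2,\ \ (4\mu^2u^2-\mu)f^2+4\mu ufq_i'\right).
\end{equation}
In the flat balls ${\rm Ric}[\gamma]$ and $q_i'$ vanish, and $S_0$ is positive definite away from the poles. On the rest of the sphere $f$ is bounded below, so $S_0$ is positive definite once $\mu$ is large. We fix such a $\mu$. Then
\begin{equation}
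S_0>0\ \text{ away from the poles},\qquad S_0=0\ \text{ at the poles}.
\label{S0}
\end{equation}
For the rest of this section, norms and derivatives on $S^4$ refer to $\gamma$. The constants $C$ and those in $O(\cdot)$ depend only on $\gamma$, $\alpha$ and one fixed cutoff function.

\subsection{The flow}
\label{s:flow}

For a vector field $v$ write $\kappa_{mn}=\nabla_{(m}v_{n)}$ and $Z=-\nabla_v\kappa$. We claim that for every $\eta>0$ there is a smooth function $\chi$ such that $v=\e^{2\alpha}\nabla\chi$ satisfies
\begin{equation}
|v|,\,|\nabla v|\le\eta,\qquad \tr Z\ge-\eta\ \text{ everywhere},\qquad (\tr Z)\one-Z\ge4\cdot\one\ \text{ at the poles}.
\label{flow}
\end{equation}

Use Cartesian coordinates $z$ on the flat unit ball around a pole. Let $\psi$ be a smooth radial cutoff supported in the ball and equal to one near $z=0$. Put
\begin{equation}
\chi=\psi(z)\left[p(z_1)+p(z_2)\right],\qquad p(0)=0,\quad p'(0)=V,\quad p''(x)=-\frac{\beta\varrho}{V}\tanh\frac x\varrho,
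\end{equation}
where $\beta=5\e^{-4\alpha}|_{z=0}$ and $V,\varrho>0$. Do the same at the other pole, and set $\chi=0$ elsewhere.

Let $o(1)$ denote terms that vanish uniformly as $\varrho\to0$ at fixed $V$. In this limit $p\to Vx$ on $[-1,1]$, together with its first two derivatives. The third derivative $p'''=-(\beta/V)\sech^2(x/\varrho)$ stays bounded, and $xp'''(x)=o(1)$. For small $\varrho$ we thus have $v,\nabla v=O(V)$ and
\begin{equation}
\partial_k\kappa=\e^{2\alpha}\psi\sum_{j=1,2}\delta_{kj}\,p'''(z_j)\,\Pi_j+O(V),
\end{equation}
where $\Pi_j$ projects onto the $z_j$ axis. Since $\psi$ is radial, $\partial_j\psi=O(|z_j|)$. Hence $v^j=\e^{2\alpha}\psi V+O(V|z_j|)+o(1)$ for $j=1,2$. Contracting,
\begin{equation}
Z=\beta\,\e^{4\alpha}\psi^2\sum_{j=1,2}\sech^2(z_j/\varrho)\,\Pi_j+O(V^2)+o(1).
\end{equation}
The leading term has non-negative trace. At the pole it equals $5(\Pi_1+\Pi_2)$, for which $(\tr Z)\one-Z$ has eigenvalues $5,5,10,10$. Choosing first $V$ and then $\varrho$ small proves \eqref{flow}.

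\subsection{The spacetime}

Let $a(t)$, $t\ge0$, be any smooth scale factor with $H>0$ and $\eps\ge\eps_0>0$. Take $v$ as in \eqref{flow} with $\eta\le1$, and let $\phi_N$ be its flow. With $N=\ln a(t)$ and a constant $\ell>0$, define the metric \eqref{metric} by
\begin{equation}
g(t)=\ell^2\,\phi_N^*\gamma,\qquad \Omega(t)=\alpha\circ\phi_N .
\label{example}
\end{equation}
It is block-diagonal and RF at all times. The integral $\int\e^{2\Omega}\sqrt g=\ell^4\int\e^{2\alpha}\sqrt\gamma$ is constant, so $a$ is exactly the Einstein frame scale factor.

Every term of \eqref{nec} is the pull-back of a tensor by $\phi_N$. We suppress the pull-back, so that the time derivative acts as $\partial_t+H\mathcal L_v$. Then
\begin{equation}
K=H\kappa,\qquad\dot\Omega=Hv(\alpha),\qquad\dot K=H^2(\mathcal L_v\kappa-\eps\kappa),\qquad\ddot\Omega=H^2\big(v(v(\alpha))-\eps\,v(\alpha)\big).
\label{rates}
\end{equation}
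Here $\kappa$ and $v(\alpha)$ are $O(\eta)$, while $v(v(\alpha))=O(\eta^2)$ and $\mathcal L_v\kappa=-Z+O(\eta^2)$. Substituting in \eqref{E} and \eqref{I},
\begin{equation}
\frac{E}{H^2}=2\eps+\tr Z+O\big((1+\eps)\eta\big),\qquad
\frac{I}{H^2}=(3\eps-3+\tr Z)\one-Z+O\big((1+\eps)\eta\big).
\label{EI}
\end{equation}
The tensor $S_{mn}$ is unchanged by a constant rescaling of $g$, so $S=S_0$.

The off-diagonal term is potentially dangerous, since it enters \eqref{nec} with a factor $1/\ell$. The form $v=\e^{2\alpha}\nabla\chi$ was chosen to control it. Write $\alpha_m=\nabla_m\alpha$ and $\alpha_{mn}=\nabla_m\nabla_n\alpha$. Then $\nabla_nv_m=\kappa_{nm}+W_{nm}$ with $W_{nm}=\alpha_nv_m-\alpha_mv_n$. Commuting derivatives, we find
\begin{align}
\nabla^n\kappa_{nm}-\nabla_m\tr\kappa&=\R_{mn}v^n+v_m\nabla^2\alpha+\alpha^n(\kappa_{nm}+W_{nm})-\alpha_{mn}v^n-\alpha_m\tr\kappa,\nonumber\\
\nabla_m\big(v(\alpha)\big)&=\alpha^n(\kappa_{nm}-W_{nm})+\alpha_{mn}v^n .
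\end{align}
When these are inserted in \eqref{ricci}, all terms containing $\kappa$ cancel:
\begin{equation}
J_m=H\left(\R_{mn}v^n+v_m\nabla^2\alpha-4\alpha_{mn}v^n+4\alpha^nW_{nm}\right)=H\,(S_0)_{mn}v^n .
\end{equation}
So $J$ vanishes where $S_0$ does.

Put $\hat n=\ell n$, which has $\gamma$-norm at most one, and $h=\e^\alpha/(\ell H)$. Since $S_0\ge0$, the last two terms of \eqref{nec}, divided by $H^2$, obey
\begin{equation}
2hS_0(v,\hat n)+h^2S_0(\hat n,\hat n)\ \ge\ \tfrac12h^2S_0(\hat n,\hat n)-2S_0(v,v).
\end{equation}
Combining this with \eqref{EI} and $\tr Z\ge-\eta$ gives
\begin{equation}
\frac{\e^{2\Omega}R(k,k)}{H^2}\ \ge\ 2\eps-C(1+\eps)\eta+\hat n\cdot\Big[(\tr Z-3)\one-Z+\tfrac12h^2S_0\Big]\hat n .
\label{final}
\end{equation}

Choose $\eta$ so that $C(1+1/\eps_0)\eta\le1$, and fix the corresponding $v$. The first two terms of \eqref{final} then add up to at least $\eps$. By \eqref{flow} and continuity, the matrix in brackets is positive on a neighbourhood of the poles, whatever the value of $h$. Outside this neighbourhood $S_0$ has a positive lower bound by \eqref{S0}, so the matrix is positive for large $h$. As $H$ decreases, $h$ is large for all $t\ge0$ once $\ell H(0)$ is small. Thus
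\begin{equation}
\e^{2\Omega}R(k,k)\ge\eps H^2>0
\label{strict}
\end{equation}
at every point and in every null direction.

\subsection{Completeness}

In the coordinates $z=\phi_N(y)$ the metric \eqref{example} reads
\begin{equation}
\dd s^2=\e^{2\alpha(z)}\left(-\dd t^2+a^2\dd\vec x^{\,2}\right)+\ell^2\gamma_{mn}(\dd z^m-Hv^m\dd t)(\dd z^n-Hv^n\dd t).
\label{shift}
\end{equation}
Consider a future directed geodesic of mass $m\ge0$, with conserved momentum $\vec p$ conjugate to $\vec x$ and momentum $\pi_m$ conjugate to $z^m$. Its Hamiltonian with respect to $t$ is
\begin{equation}
\mathcal H=\mathcal U+Hv^m\pi_m,\qquad \mathcal U=\sqrt{\vec p^{\,2}/a^2+\e^{2\alpha}\left(|\pi|^2/\ell^2+m^2\right)},
\end{equation}
and its affine parameter obeys $\dd t/\dd\lambda=\e^{-2\alpha}\mathcal U$. We have $|v^m\pi_m|\le C\ell\,\mathcal U$, so $\mathcal U\le2\mathcal H$ for small $\ell H(0)$. Since $a$ increases,
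\begin{equation}
\frac{\dd\mathcal H}{\dd t}=\frac{\partial\mathcal H}{\partial t}\le2C\ell\,|\dot H|\,\mathcal H .
\end{equation}
Now $\int_0^\infty|\dot H|\,\dd t\le H(0)$, so $\mathcal H$ and $\mathcal U$ remain bounded. The geodesic therefore extends to all $t\ge0$ beyond its starting time, and $\dd t/\dd\lambda$ is bounded. Hence it is future complete. Together with \eqref{rates} and \eqref{strict} this proves our main result.

\begin{itemize}
\item Theorem 2: \emph{There are a scalar-flat metric $\gamma$ and a function $\alpha$ on $S^4$ such that for all $\eps_0,\delta>0$ there is a $c>0$ with the following property. Given (1) a smooth scale factor $a(t)$, $t\ge0$, with $H>0$ and $\eps\ge\eps_0$, and (2) a length $0<\ell\le c/H(0)$, there is a smooth RF metric \eqref{metric} with Einstein frame scale factor $a(t)$ for which:}
\begin{enumerate}
\item[(a)] \emph{$R(k,k)>0$ for every non-zero null vector at every point;}
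\item[(b)] \emph{all timelike and null geodesics are future complete;}
\item[(c)] \emph{at each time $(g,\Omega)$ equals $(\ell^2\gamma,\alpha)$ up to a diffeomorphism;}
\item[(d)] \emph{$|X|$, $|\dot\Omega|$ and $|K|$ are at most $\delta H$ everywhere.}
\end{enumerate}
\end{itemize}

The acceleration is not an effect of averaging or of the choice of frame. By \eqref{shift}, an observer at any fixed $z$ sees distances grow in exact proportion to $a(t)$. Comparison with Theorem 1 shows that the no-go theorem holds for $X=0$ and fails for $|X|\le\delta H$, however small $\delta$ is. The reason is that $\dot X$ is of order $H^2$ in thin layers through the poles, while $X$ itself stays small.

\section{No-go theorems without the metric restriction}
\label{s:nogo}

We now allow any $d$. The obstacle found in \cite{KP} is that the averaged equations contain fluctuation terms of the wrong sign. We control these terms by first using $E\ge0$ at each internal point separately, and averaging only afterwards.

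\subsection{The horizon area}

Suppose $|\eps|\le\eps_0\le\frac14$ for $t_1\le t\le t_2$. Fix conformal time $\tau<0$ by $\tau=-1/(aH)$ at $t_2$. Since $\partial_\tau(aH)^{-1}=\eps-1$, we have $\big|(aH|\tau|)^{-1}-1\big|\le\eps_0$ throughout. Define
\begin{equation}
s=\ln\frac{\tau(t_1)}{\tau}\in[0,s_*],\qquad \omega=\Omega+\ln(a|\tau|).
\end{equation}
After a rescaling of $\vec x$, the four-dimensional part of \eqref{metric} is $\e^{2\omega}(-\dd s^2+\e^{2s}\dd\vec x^{\,2})$. The formulas of sections 2.1 and 2.2 therefore apply with $(t,H,\Omega)$ replaced by $(s,1,\omega)$. In this section $K$, $\xi$, $X$ and $Y$ refer to these variables, and a prime is $\partial_s$. With $B=\e^{2\omega}\sqrt g$, the Einstein frame condition says $\int B\,\dd^dy\propto a^2\tau^2$. So $\av X=2(aH|\tau|-1)$, and
\begin{equation}
|\av X|\le3\eps_0<1,\qquad N(t_2)-N(t_1)\le\tfrac43s_* .
\label{meanX}
\end{equation}

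The inequality $E\ge0$ reads
\begin{equation}
X'\le(1+2\omega')X-2\omega'^2-|K|^2 .
\label{ray}
\end{equation}
This is the Raychaudhuri equation for light rays at fixed $y$, also used in \cite{RT2,das}. The rays have affine parameter $\lambda(s,y)=\int_0^s\e^{2\omega+s}\dd s$, and $B$ is the area element of the cone $|\vec x|=|\tau|$. Let $\bar d=d+2$ and $\theta=\partial_\lambda\ln B=X/\lambda'$. By \eqref{ray} and the Cauchy-Schwarz inequality,
\begin{equation}
\partial_\lambda\theta\le-\frac{2\omega'^2+|K|^2}{\lambda'^2}\le-\frac{\theta^2}{\bar d}.
\label{theta}
\end{equation}
The same computation holds for $\e^{2s}B$, with $X$ replaced by $X+2$ and $\omega'^2$ by $(1+\omega')^2$. Thus at each $y$, both $B^{1/\bar d}$ and $(\e^{2s}B)^{1/\bar d}$ are positive concave functions of $\lambda$ on $[0,\lambda_*]$, where $\lambda_*=\lambda(s_*,y)$. Such a function is non-increasing when divided by $\lambda$, and non-decreasing when divided by $\lambda_*-\lambda$. In particular
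\begin{equation}
-\frac{\bar d\,\lambda'}{\lambda_*-\lambda}\le X\le\frac{\bar d\,\lambda'}{\lambda}.
\label{Xbounds}
\end{equation}

\subsection{De Sitter space}

Let $H$ be constant for all $t\ge t_1$. Then $\tau=-1/(aH)$ for every choice of $t_2$, and $\av X=0$. If the spacetime is future null complete, $\lambda_*\to\infty$ as $t_2\to\infty$, and \eqref{Xbounds} gives $X\ge0$. This is the area theorem for the cosmological horizon \cite{hawking,GH}. As $X$ has zero mean, it vanishes everywhere. In this case, then, the metric restriction is a consequence of the other assumptions.

Now \eqref{ray} forces $\omega'=0$ and $K=0$, and \eqref{trace} reduces to $\tr S>0$. But by \eqref{trS}, $\tr S\le0$ at a maximum of $\Omega$ if $c_1\ge0$, and at a minimum if $c_1\le0$. We obtain:

\begin{itemize}
\item Theorem 3: \emph{Given (1) NEC, (2) future null completeness, and (3) constant $H>0$ for $t\ge t_1$, both $\Omega$ and $g$ are time-independent for $t\ge t_1$. For RF or CRF, with any $d$, no such compactification exists.}
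\end{itemize}

\subsection{Bounded warping}

We return to a finite interval with $|\eps|\le\eps_0$ and drop completeness. Instead we assume $c_1\ne0$ and
\begin{equation}
\max_\M\Omega-\min_\M\Omega\le L\qquad\text{at each time}.
\label{L}
\end{equation}
At a given time, the values of $\lambda'$ at two points of $\M$ then differ by at most a factor $\e^{2L}$, and so do those of $\lambda$. Below, $C$ denotes positive constants that depend only on $d$. Our aim is to bound $s_*$, so we may assume $s_*>5$. We show that if $s_*$ is large and $\eps_0$ is small, the internal space is nearly static for $1\le s\le5$, which is incompatible with \eqref{trace}.

\subsubsection{Growth of the affine parameter}

By \eqref{meanX}, $\int\e^{2s}B\,\dd^dy$ grows by at least a factor $\e^{s_*-5}$ between $s=5$ and $s_*$. The integrand must grow by this factor at some point $y$. There concavity gives $\lambda_*/\lambda(5)\ge\e^{(s_*-5)/\bar d}$. By \eqref{L}, at every point
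\begin{equation}
\lambda_*/\lambda(5)\ge\Lambda\equiv\e^{(s_*-5)/\bar d-4L}.
\label{Lambda}
\end{equation}
We may assume $\Lambda\ge2$, since otherwise $s_*\le C(1+L)$ already. With $\nu=\lambda'/\lambda$, \eqref{Xbounds} then gives
\begin{equation}
-2\bar d\,\nu/\Lambda\le X\le\bar d\,\nu,\qquad 0<s\le5 .
\label{Xnu}
\end{equation}

\subsubsection{A bound on the local expansion}

Next we bound $\nu$. Fix $s_0\in[1,5]$. By \eqref{meanX} there is a point $y$ where $B(s_0)\le\e\,B(s_0-1)$. We work at this point and take $s_0-1<s\le s_0$. Since $B^{1/\bar d}/(\lambda_*-\lambda)$ is non-decreasing and $\lambda\le\lambda_*/2$, we have $B(s)\ge2^{-\bar d}B(s_0-1)$. So $\ln[B(s_0)/B(s)]\le1+\bar d\ln2$.

Put $l=\ln\lambda$ and $\Theta=\lambda\theta=\partial_l\ln B$. Then $|\Theta|\le\bar d$ by \eqref{Xnu}, and $\partial_l\Theta\le\Theta-2(\partial_l\omega)^2$ by \eqref{theta}. Integrating from $s$ to $s_0$,
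\begin{equation}
2\int(\partial_l\omega)^2\,\dd l\le1+\bar d\ln2+2\bar d\le4\bar d .
\end{equation}
Hence $|\omega(s_0)-\omega(s)|\le\sqrt{2\bar d\,\zeta}$, where $\zeta=l(s_0)-l(s)$. Using $\dd s=\dd l/\nu$ and $1/\nu=\lambda\,\e^{-2\omega-s}$, we find
\begin{equation}
1=\int_{s_0-1}^{s_0}\dd s\le\frac{1}{\nu(s_0)}\int_0^\infty\e^{1-\zeta+\sqrt{8\bar d\,\zeta}}\,\dd\zeta .
\end{equation}
So $\nu(s_0)\le C$ at this point, and by \eqref{L} $\nu(s_0)\le C\e^{4L}$ at all points. From \eqref{Xnu},
\begin{equation}
-2b/\Lambda\le X\le b\quad\text{on }[1,5]\times\M,\qquad b=C\e^{4L}.
\end{equation}
Averaging $(b-X)(X+2b/\Lambda)\ge0$ and using \eqref{meanX} gives the estimate that replaces the metric restriction:
\begin{equation}
\av{X^2}\le3b\,\eps_0+2b^2/\Lambda,\qquad1\le s\le5 .
\label{X2}
\end{equation}

\subsubsection{The number of e-folds}

Average \eqref{ray}, using $2\omega'X\le\omega'^2+X^2$ and \eqref{dQ}. The result is
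\begin{equation}
\av{\omega'^2+|K|^2}\le\av X+2\av{X^2}-\av X' .
\end{equation}
Take $A$ as in \eqref{Astar} and define $m(s)\ge0$ by $m^2=\av{\omega'^2+|K|^2}_A$. By \eqref{L}, $\av Q_A\le\e^{|A-2|L}\av Q$ for $Q\ge0$. Integrating and using \eqref{meanX} and \eqref{X2}, we get
\begin{equation}
\bar m^2\equiv\int_1^5m^2\,\dd s\le C\,\e^{|A-2|L}\left(\e^{4L}\eps_0+\e^{8L}/\Lambda\right).
\label{upper}
\end{equation}

Now take the $A$-average of \eqref{trace}. The term in $\tr S$ drops out by \eqref{Astar}. Trade $\av{Y'}_A$ for $\av Y_A'$ with \eqref{dQ}. Apart from the constant $-3$, all other terms are linear or quadratic in $\omega'$ and $K$. Therefore
\begin{equation}
3+\av Y_A'\le C(m+m^2),\qquad|\av Y_A|\le Cm .
\end{equation}
There are times $s_1\in[1,2]$ and $s_2\in[4,5]$ at which $m\le\bar m$. Integration between them gives $6\le C(\bar m+\bar m^2)$, so $\bar m\ge1/C$. Comparing with \eqref{upper}, either $\eps_0\ge\e^{-(4+|A-2|)L}/C$ or $\Lambda\le C\e^{(8+|A-2|)L}$. In the second case \eqref{Lambda} gives $s_*\le C(1+L)$. With \eqref{meanX} we arrive at:

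\begin{itemize}
\item Theorem 4: \emph{For each $d$ there is a constant $C_d$ such that the following holds. Given (1) NEC, (2) RF with $d\ne4$ or CRF with $d\ne2$, and (3) $\max_\M\Omega-\min_\M\Omega\le L$ at each time, an epoch with $|\eps|\le\e^{-C_d(1+L)}$ lasts at most $C_d(1+L)$ e-folds.}
\end{itemize}
In particular, a universe that expands without bound and has $w\to-1$, such as $\Lambda$CDM, requires either NEC violation or an unbounded warp hierarchy. This applies to Calabi-Yau threefolds, to conformally Calabi-Yau threefolds and to $G_2$ manifolds, with arbitrary time dependence of their moduli.

\section{Assumptions}
\label{s:assumptions}

We have kept the framework of \cite{SW}: Einstein gravity, a block-diagonal metric, flat spatial sections and a compact internal space. There are no branes or boundaries, so none of the other loopholes listed in \cite{KP} is used. Three points about the scope of the results should be kept in mind.

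\begin{enumerate}
\item[(i)] As in \cite{wesley,SW,KP}, RF refers to the Ricci scalar. The sphere in Theorem 2 has a non-zero Ricci tensor.

\item[(ii)] As in those papers, the matter is constrained only by the NEC. For small $\ell$ the energy density in Theorem 2 is negative near the minimum of $\alpha$, as it is for a negative potential. We do not claim an embedding in string theory.

\item[(iii)] The range of $\eps$ in Theorem 4 shrinks exponentially with $L$, and we have not evaluated $C_d$. The theorem recovers the exclusion of $\Lambda$CDM in \cite{SW} for bounded warping, but not the numerical thresholds in $w$ found there. We do not know whether strong warping allows regular, eternally accelerating solutions below those thresholds for $d\neq4$. For CRF with $d=2$ we have only Theorem 3.
\end{enumerate}

Concerning (ii), the strict inequality \eqref{strict} implies that no ghosts are needed. By Finsler's lemma \cite{finsler}, a quadratic form that is positive on the null cone becomes positive definite after adding a multiple of the metric. The admissible multiples form an interval, so a partition of unity gives a smooth function $\mathcal V$ for which $R_{MN}-\frac13\mathcal Vg_{MN}$ is a Riemannian metric. By Nash's theorem \cite{nash} this metric is $\partial_M\varphi\cdot\partial_N\varphi$ for an embedding $\varphi$ into a Euclidean space. That is the eight-dimensional Einstein equation for canonical scalars $\varphi$ whose potential equals $\mathcal V$ on the image. The Bianchi identity gives the scalar field equations tangent to the image. The normal components are satisfied by choosing the normal derivatives of the potential when extending it to a neighbourhood. The potential is of course tailored to the solution, and the fields depend on $\vec x$ although their energy-momentum tensor does not.

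\section{Conclusions}

Koster and Postma showed that the known proofs of the no-go theorems need the metric restriction. We have shown that with four scalar-flat extra dimensions the statement needs it as well. With the restriction, a constant $w$ near $-1$ lasts less than three e-folds. If it is relaxed by an arbitrarily small amount, any history with $w\ge w_0>-1$ can go on forever, in a future complete spacetime with small extra dimensions of constant size.

The examples of Theorem 2 share one warp profile, so $L$ stays fixed as $\eps\to0$. Theorem 4 forbids this for every other number of RF dimensions. Four is therefore the only number of scalar-flat extra dimensions for which the NEC allows lasting expansion arbitrarily close to dS with a fixed bound on the warping. For the six- and seven-dimensional spaces of string and M-theory, a no-go theorem holds without the metric restriction.

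\end{document}
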